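\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\dist}{\mathtt{d}}
\newcommand{\ds}{\,d\sigma_d}

\begin{document}

\title[Chebyshev-type cubature formulas without convex partitions]{Well-separated Chebyshev-type cubature formulas for doubling weights on spheres, without convex partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the following theorem of Dai and Feng. If $w$ is a doubling weight of total mass one on the unit sphere $\sph$ of $\RR^d$, and if $N\ge K\max_{x}1/w(B(x,n^{-1}))$, then some $N$ distinct nodes satisfy
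$$\int_{\sph}Q(x)w(x)\ds(x)=\frac1N\sum_{j=1}^NQ(z_j)$$
for all polynomials $Q$ of degree at most $n$; for bounded $w$, the nodes can be taken at mutual distances at least $cN^{-\frac1{d-1}}$. The case of constant $w$ is the theorem of Bondarenko, Radchenko, and Viazovska on well-separated spherical designs.

Earlier proofs obtain separation by confining the nodes to the cells of a convex partition. Here all nodes are moved by one explicit bi-Lipschitz map, built from the gradient of a polynomial divided by its maximal function, and convexity is not needed. The only theorems quoted are Bernstein's inequality for trigonometric polynomials and Brouwer's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a compact set in $\RR^d$. Points $z_1,\dots,z_N$ of this set form a Chebyshev-type cubature formula (CF) of degree $n$ and size $N$ for $\mu$ if
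$$\int Q\,d\mu=\frac1N\sum_{j=1}^NQ(z_j)$$
for every $Q$ in the space $\Pi_n^d$ of real polynomials in $d$ variables of total degree at most $n$. We write $\mathcal N_n(d\mu)$ for the least size of such a formula with distinct nodes.

On an interval, the problem of how few nodes suffice goes back to Bernstein \cite{Be}, who found the order $n^2$ for Lebesgue measure. Jacobi weights were studied by Kuijlaars \cite{Ku} and Kane \cite{Ka}, and Gilboa and Peled \cite{GP} found the sharp order for all doubling weights.

For the surface measure on the unit sphere $\sph\subset\RR^d$, Chebyshev-type CFs are the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS}. Bondarenko, Radchenko, and Viazovska \cite{BRV1} proved that designs of degree $n$ exist for all $N\ge C_dn^{d-1}$, which settled a conjecture of Korevaar and Meyers \cite{KM}. Their method has since been carried over to manifolds \cite{EMO,GG}. In a second paper \cite{BRV2} they obtained well-separated designs by a more delicate construction, which rests on equal-area partitions into geodesically convex cells. The same construction underlies the recent work of Xiao and Zhuang \cite{XZ} on nested designs. Dai and Feng \cite{DF} extended it to doubling weights; see \cite{WZ} for an application. The larger part of their proof is the construction of convex partitions adapted to the weight. Our purpose is to prove their theorem by a much shorter route.

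We first fix the notation. Let $d\ge2$, let $\|\cdot\|$ be the Euclidean norm, and let $d\sigma_d$ be the surface measure on $\sph$. The geodesic distance $\dist(x,y)=\arccos(x\cdot y)$ satisfies
\begin{equation}\label{chord}
\tfrac2\pi\,\dist(x,y)\le\|x-y\|\le\dist(x,y),
\end{equation}
and $B(x,r)=\{y\in\sph:\dist(x,y)\le r\}$. For an integrable function $w\ge0$ on $\sph$, put $w(E)=\int_Ew\ds$. We call $w$ a doubling weight if
$$w(B(x,2r))\le L\,w(B(x,r)),\qquad x\in\sph,\ r>0,$$
and the least such $L$ is its doubling constant. We always assume $w(\sph)=1$. Then every cap has positive weight, and $L>1$. Set
$$M_{n,w}=\max_{x\in\sph}\frac1{w(B(x,n^{-1}))}.$$

\begin{thm}[{\cite[Theorem 1.1]{DF}}]\label{main}
Let $w$ be a doubling weight on $\sph$ with $w(\sph)=1$ and doubling constant $L$. There is a constant $K$, depending only on $L$, such that for all integers $n\ge1$ and $N\ge KM_{n,w}$ one can find distinct points $z_1,\dots,z_N\in\sph$ with
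\begin{equation}\label{CF}
\int_{\sph}Q(x)w(x)\ds(x)=\frac1N\sum_{j=1}^NQ(z_j),\qquad Q\in\Pi_n^d.
\end{equation}
When $w\in L^\infty(\sph)$, these points can be chosen so that
\begin{equation}\label{sep}
\min_{i\ne j}\dist(z_i,z_j)\ge c_*N^{-\frac1{d-1}},
\end{equation}
with $c_*>0$ depending only on $L$ and $\|w\|_\infty$.
\end{thm}

The number of nodes has the best possible order.

\begin{cor}[{\cite[Corollary 1.2]{DF}}]\label{cor}
There are $c,C>0$, depending only on $L$, such that $cM_{n,w}\le\mathcal N_n(w\,d\sigma_d)\le CM_{n,w}$ for all $n\ge1$.
\end{cor}

\begin{rem}\label{rem}
The proof gives a separation estimate for unbounded weights as well. Let $h>0$ be any number such that
\begin{equation}\label{h}
w(B(x,h))\le\frac1{L^4N}\qquad\text{for all }x\in\sph.
\end{equation}
Then the nodes in \eqref{CF} can be chosen at mutual distances at least $h/\pi$.
\end{rem}

We keep the topological scheme of \cite{BRV1}. Given a polynomial $P$ of mean zero, one moves a well-distributed set of points in the direction in which $P$ increases, until the sum of the values of $P$ is positive. Brouwer's theorem then provides a $P$ for which the moved points form a CF. In \cite{BRV1} the points follow the field $\nabla_0P/\max\{\|\nabla_0P\|,\varepsilon\}$, where $\nabla_0$ is the tangential gradient. This field can turn abruptly near critical points of $P$, and the argument gives no uniform separation. In \cite{BRV2,DF} each point is therefore kept well inside a convex cell and moved toward the point of that cell that maximizes a linear functional.

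The new step here is to use the field
$$v=\frac{\nabla_0P}{1+(\nabla_0P)^*},$$
where the star denotes a maximal function of Peetre's type \cite{Pe}. The denominator varies slowly at the scale $1/n$, so $v$ has Lipschitz constant $O(n)$, uniformly in $P$. A step of small length $\delta/n$ along $v$ is thus a bi-Lipschitz map of the whole sphere, and it preserves separation up to an absolute factor. On average the maximal function is comparable to $\|\nabla_0P\|$, so this step still increases $P$ by the required amount. Consequently the shape of the cells is irrelevant, and the following elementary result provides the starting points.

\begin{thm}\label{partition}
Let $w$ be as in Theorem \ref{main} and let $N$ be a positive integer. Suppose that $h>0$ satisfies \eqref{h} and that $w(B(x,r))\ge1/N$ for all $x\in\sph$. Then there are a partition of $\sph$ into Borel sets $R_1,\dots,R_N$ and points $x_1,\dots,x_N\in\sph$ such that
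$$w(R_j)=\frac1N,\qquad R_j\subset B(x_j,10r),\qquad \dist(x_i,x_j)>h\quad(i\ne j).$$
\end{thm}

Theorem \ref{partition} takes the place of the convex partition theorem of \cite[Sections 2 and 3]{DF}, which we neither use nor reprove. The lemmas of \cite{BRV2,DF} on maximizers over convex cells, and the Marcinkiewicz--Zygmund inequalities quoted there, are not needed either.

Section 2 contains the proof of Theorem \ref{partition}. In Section 3 we prove the two properties of the maximal function that we need. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4. From now on $w$ is as in Theorem \ref{main}, and $c$, $C$ denote positive constants that depend only on $L$.

\section{Proof of Theorem \ref{partition}}

We round the masses of Voronoi cells by passing remainders along a spanning tree, a device used by Gigante and Leopardi \cite{GL} for Ahlfors regular spaces. Call a set $\varepsilon$-separated if its distinct points are more than $\varepsilon$ apart. A maximal $\varepsilon$-separated subset of $E\subset\sph$ is finite, and the caps of radius $\varepsilon$ about its points cover $E$. Since $w\,d\sigma_d$ has no atoms, a Borel set $E$ has Borel subsets of every weight between $0$ and $w(E)$.

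Let $\{a_1,\dots,a_M\}$ be a maximal $3r$-separated subset of $\sph$. Assigning each point to a nearest $a_i$, we get a Borel partition $V_1,\dots,V_M$ with
$$B(a_i,r)\subset V_i\subset B(a_i,3r).$$
In particular $w(V_i)\ge1/N$. Join two of the points $a_i$ when their distance is at most $6r$. This graph is connected, because the closed caps $B(a_i,3r)$ cover the connected set $\sph$. List the vertices by decreasing graph distance from a fixed vertex. Then each $a_i$ with $i<M$ is joined to some $a_{p(i)}$ with $p(i)>i$.

For $i=1,\dots,M-1$ in turn, remove from the current $i$-th cell a subset of $V_i$ of weight less than $1/N$, chosen so that the remaining weight is a multiple of $1/N$, and add this subset to the cell with index $p(i)$. This is possible because the $i$-th cell still contains $V_i$ when its turn comes, and that cell is not changed afterwards. We end with a partition $W_1,\dots,W_M$ in which $k_i:=Nw(W_i)$ is an integer for $i<M$. Since $\sum_ik_i=N$, so is $k_M$. No point has been moved twice, and hence $W_i\subset B(a_i,9r)$.

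By the doubling condition, $k_i\le L^4Nw(B(a_i,r))$. By \eqref{h}, at least $L^4Nw(B(a_i,r))$ caps of radius $h$ are needed to cover $B(a_i,r)$. Thus a maximal $h$-separated subset of $B(a_i,r)$ has at least $k_i$ points. Cut $W_i$ into $k_i$ sets of weight $1/N$ and attach a different one of these points to each set. Doing this for all $i$ gives the sets $R_j$ and the points $x_j$, with $R_j\subset B(x_j,10r)$. Points chosen in different caps $B(a_i,r)$ are more than $r$ apart, and $r>h$ because $w(B(x,r))\ge1/N>w(B(x,h))$. \qed

\section{Preliminary lemmas}

Let $s$ be the least even integer with $2^s\ge2L$, and fix $n\ge1$. For a continuous map $f:\sph\to\RR^d$, define
$$f^*(x)=\max_{y\in\sph}\frac{\|f(y)\|}{(1+n\dist(x,y))^s}.$$
For each $x$, the map $f\mapsto f^*(x)$ is a norm. The triangle inequality for $\dist$ gives
\begin{equation}\label{slow}
\|f(y)\|\le f^*(y)\le(1+n\dist(x,y))^sf^*(x),\qquad x,y\in\sph.
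\end{equation}
Splitting the sphere into $B(u,n^{-1})$ and the shells $2^k<n\dist(x,u)\le2^{k+1}$, $k\ge0$, we also have
\begin{equation}\label{shell}
\frac1{w(B(u,n^{-1}))}\int_{\sph}\frac{w(x)\ds(x)}{(1+n\dist(x,u))^s}\le1+\sum_{k\ge0}\frac{L^{k+1}}{2^{ks}}\le1+2L.
\end{equation}

We shall use a power of the Fej\'er kernel,
$$\Phi_n(\theta)=\Bigl(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Bigr)^s.$$
It is an even, nonnegative trigonometric polynomial of degree $s(n-1)/2$, with $\Phi_n(0)=1$ and
\begin{equation}\label{fejer}
\Phi_n(\theta)\le\min\Bigl\{1,\frac\pi{n|\theta|}\Bigr\}^s\le\frac{5^s}{(1+n|\theta|)^s},\qquad|\theta|\le\pi.
\end{equation}
Bernstein's inequality states that $\max|q'|\le m\max|q|$ for every trigonometric polynomial $q$ of degree at most $m$.

Estimates like those in the next lemma are known. Dai \cite{Da} used this maximal function for doubling weights on the sphere, following the one-dimensional theory of Mastroianni and Totik \cite{MT}. We give a direct proof.

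\begin{lem}\label{maximal}
There is a constant $A\ge2^s$, depending only on $L$, such that the following hold for every $f:\sph\to\RR^d$ with components in $\Pi_{n+1}^d$.
\begin{enumerate}[\rm (i)]
\item If $\dist(x,y)\le1/n$, then both $\|f(x)-f(y)\|$ and $|f^*(x)-f^*(y)|$ are at most $An\,\dist(x,y)f^*(x)$.
\item $\displaystyle\int_{\sph}f^*w\ds\le A\int_{\sph}\|f\|\,w\ds$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\gamma$ be a great circle parametrized by arc length, let $u=\gamma(0)$, and let $e$ be a unit vector. The trigonometric polynomial $q(\theta)=\Phi_n(\theta)\,e\cdot f(\gamma(\theta))$ has degree at most $n+1+s(n-1)/2\le sn$, and $|q|\le5^sf^*(u)$ by \eqref{fejer}. Since $q'(0)=e\cdot(f\circ\gamma)'(0)$, Bernstein's inequality gives
$$\|(f\circ\gamma)'(0)\|\le s5^sn\,f^*(u).$$
At every point $u$ of the shortest arc from $x$ to $y$ we have $f^*(u)\le2^sf^*(x)$, by \eqref{slow}. Integration along this arc proves the first estimate with the constant $A_1=s10^s$. For the second, put $\tau=n\dist(x,y)\le1$. Applying \eqref{slow} in both directions, we get
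$$|f^*(x)-f^*(y)|\le\bigl((1+\tau)^s-1\bigr)f^*(x)\le2^s\tau f^*(x).$$

(ii) Fix $x$, and let $y$ be a point where the maximum defining $f^*(x)$ is attained. By \eqref{slow}, $f^*(y)=\|f(y)\|$. So (i) shows that $\|f(u)\|\ge\frac12\|f(y)\|$ for all $u$ in the cap $B=B(y,(2A_1n)^{-1})$. For such $u$ we also have $1+n\dist(x,u)\le2(1+n\dist(x,y))$, and hence
$$f^*(x)\le\frac{2^{s+1}\|f(u)\|}{(1+n\dist(x,u))^s}.$$
Average this over $u\in B$ with respect to $w$. Since $w(B(u,n^{-1}))\le w(B(y,2n^{-1}))\le Cw(B)$ for $u\in B$, we obtain
$$f^*(x)\le C\int_{\sph}\frac{\|f(u)\|}{(1+n\dist(x,u))^s}\,\frac{w(u)\ds(u)}{w(B(u,n^{-1}))}.$$
Now integrate against $w(x)\ds(x)$ and use \eqref{shell}.
\end{proof}

\section{Well-separated Chebyshev-type cubature formulas}

From here on, polynomials are regarded as functions on $\sph$. With $A$ as in Lemma~\ref{maximal}, set
$$\delta=\frac1{20A^3},\qquad t=\frac\delta n.$$
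For $P\in\Pi_n^d$, the tangential gradient
$$g(x)=\nabla_0P(x)=\nabla P(x)-(x\cdot\nabla P(x))\,x$$
has components in $\Pi_{n+1}^d$ and is orthogonal to $x$. Define $T_P:\sph\to\sph$ by
\begin{equation}\label{T}
T_Px=\frac{x+tv(x)}{\|x+tv(x)\|},\qquad\text{where}\quad v(x)=\frac{g(x)}{1+g^*(x)}.
\end{equation}
Note that $\|v\|\le1$. For fixed $x$, both $g(x)$ and $g^*(x)$ depend continuously on $P$, and so does $T_Px$.

\begin{prop}\label{prop}
Let $P\in\Pi_n^d$ and $x,y\in\sph$.
\begin{enumerate}[\rm (i)]
\item We have $\frac1\pi\dist(x,y)\le\dist(T_Px,T_Py)\le2\dist(x,y)$.
\item If $\dist(x,y)\le\delta t/2$, then
$$P(T_Py)-P(x)\ge t\Bigl(\frac{\|g(x)\|^2}{4(1+g^*(x))}-2A\delta\,g^*(x)\Bigr).$$
\end{enumerate}
\end{prop}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{rem}]
Let $r=\delta t/20=\delta^2/(20n)$, and let $K=L^k$, where $k$ is the least integer with $2^k\ge20/\delta^2$. If $N\ge KM_{n,w}$, then
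$$w(B(x,r))\ge K^{-1}w(B(x,n^{-1}))\ge1/N,\qquad x\in\sph.$$
Let $h$ satisfy \eqref{h}; every sufficiently small $h>0$ does, because $w$ is integrable. Take the sets $R_j$ and the points $x_j$ from Theorem \ref{partition}, so that $R_j\subset B(x_j,\delta t/2)$.

Let $V$ be the space of all $P\in\Pi_n^d$ with $\int Pw\ds=0$, equipped with any inner product $\langle\cdot,\cdot\rangle$. The formula $\|P\|_*=\int(\nabla_0P)^*w\ds$ defines a norm on $V$. Define a continuous map $F:V\to V$ by
$$\langle F(P),Q\rangle=\frac1N\sum_{j=1}^NQ(T_Px_j),\qquad Q\in V.$$

Suppose that $\|P\|_*=1$, and write $g=\nabla_0P$. Lemma \ref{maximal}(ii) and the Cauchy--Schwarz inequality give
$$\frac1{A^2}\le\Bigl(\int\|g\|\,w\ds\Bigr)^2\le\int\frac{\|g\|^2}{1+g^*}\,w\ds\int(1+g^*)\,w\ds,$$
and the last integral equals $2$. Since $P$ has mean zero and $w(R_j)=1/N$, Proposition \ref{prop}(ii) now yields
\begin{equation}\label{positive}
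\langle F(P),P\rangle=\sum_{j=1}^N\int_{R_j}\bigl[P(T_Px_j)-P(x)\bigr]w(x)\ds(x)\ge t\Bigl(\frac1{8A^2}-2A\delta\Bigr)>0.
\end{equation}

It follows that $F$ has a zero. Otherwise Brouwer's theorem, applied to the map $P\mapsto-F(P)/\|F(P)\|_*$ on the compact convex set $\{\|P\|_*\le1\}$, would give a fixed point $P$. This $P$ would satisfy $\|P\|_*=1$ and $\langle F(P),P\rangle<0$, contrary to \eqref{positive}.

Let $F(P_0)=0$ and put $z_j=T_{P_0}x_j$. Then \eqref{CF} holds for $Q\in V$ and for constants, and hence for all $Q\in\Pi_n^d$. By Proposition \ref{prop}(i), $\dist(z_i,z_j)\ge h/\pi$ for $i\ne j$. In particular the nodes are distinct.

Finally, let $w$ be bounded. The area of $B(x,h)$ is at most the volume of a ball of radius $h$ in $\RR^{d-1}$, which is less than $6h^{d-1}$ in every dimension. So \eqref{h} holds with $h=(6L^4\|w\|_\infty N)^{-\frac1{d-1}}$, and \eqref{sep} follows with
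$c_*=\pi^{-1}\min\{1,(6L^4\|w\|_\infty)^{-1}\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

(i) If $\dist(x,y)\le1/n$, then Lemma \ref{maximal}(i) and the identity
$$v(x)-v(y)=\frac{g(x)-g(y)}{1+g^*(x)}+v(y)\,\frac{g^*(y)-g^*(x)}{1+g^*(x)}$$
show that $\|v(x)-v(y)\|\le2An\,\dist(x,y)$. The same bound holds for $\dist(x,y)>1/n$, because $\|v\|\le1$. By \eqref{chord},
$$t\|v(x)-v(y)\|\le\pi A\delta\|x-y\|\le\tfrac14\|x-y\|.$$
Put $a=x+tv(x)$ and $b=y+tv(y)$. Then $\frac34\|x-y\|\le\|a-b\|\le\frac54\|x-y\|$. We have $\|a\|=\sqrt{1+t^2\|v(x)\|^2}$, and likewise for $b$. As $\tau\mapsto\sqrt{1+\tau^2}$ is $1$-Lipschitz, it follows that $\bigl|\|a\|-\|b\|\bigr|\le\frac14\|x-y\|$; also $1\le\|a\|\|b\|\le2$. The identity
$$\|a\|\|b\|\,\|T_Px-T_Py\|^2=\|a-b\|^2-(\|a\|-\|b\|)^2$$
therefore gives $\frac12\|x-y\|\le\|T_Px-T_Py\|\le\frac54\|x-y\|$. By \eqref{chord}, this implies (i).

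(ii) We first show that $\dist(x,T_Px)\le t$ and
\begin{equation}\label{gain}
P(T_Px)-P(x)\ge\frac t4\|v(x)\|\|g(x)\|-A\delta t\,g^*(x).
\end{equation}
Both are clear if $g(x)=0$. Otherwise let $\gamma(\theta)=x\cos\theta+e\sin\theta$ with $e=g(x)/\|g(x)\|$. Then $T_Px=\gamma(\theta_0)$, where $\theta_0=\arctan(t\|v(x)\|)$ satisfies $\frac t2\|v(x)\|\le\theta_0\le t$. For $0\le\theta\le\theta_0$, Lemma \ref{maximal}(i) gives
$$(P\circ\gamma)'(\theta)=g(\gamma(\theta))\cdot\gamma'(\theta)\ge\|g(x)\|\cos\theta-Ant\,g^*(x)\ge\tfrac12\|g(x)\|-A\delta\,g^*(x).$$
Integrating over $[0,\theta_0]$, we obtain \eqref{gain}.

By (i), the shortest arc from $T_Px$ to $T_Py$ has length at most $\delta t$, so it lies in $B(x,2t)\subset B(x,n^{-1})$. On this cap $\|g\|\le2^sg^*(x)\le Ag^*(x)$, by \eqref{slow}. Hence
$$P(T_Py)-P(T_Px)\ge-A\delta t\,g^*(x).$$
Adding this to \eqref{gain} proves (ii). \qed

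\subsection{Proof of Corollary \ref{cor}}

Since $M_{n,w}\ge1$, Theorem \ref{main} gives the upper bound with $C=K+1$. For the lower bound we use the argument of \cite{DF}, which compares the first two moments of a localized polynomial. Suppose that \eqref{CF} holds, and fix $x\in\sph$. Let $m=\lfloor n/s\rfloor+1$ and $Q(y)=\Phi_m(\dist(x,y))$. This is a polynomial in $x\cdot y$ of degree at most $n/2$, and it is nonnegative on $\sph$. Therefore
$$\int Q^2w\ds=\frac1N\sum_{j=1}^NQ(z_j)^2\le\frac1N\Bigl(\sum_{j=1}^NQ(z_j)\Bigr)^2=N\Bigl(\int Qw\ds\Bigr)^2.$$
Put $\beta=w(B(x,m^{-1}))$. The left side is at least $c\beta$, because $Q\ge(2/\pi)^s$ on $B(x,m^{-1})$. The right side is at most $CN\beta^2$, by \eqref{fejer} and \eqref{shell} with $m$ in place of $n$. Thus $N\ge c/\beta$. Since $m\ge n/s$, the doubling condition gives $\beta\le Cw(B(x,n^{-1}))$. As $x$ was arbitrary, $N\ge cM_{n,w}$. \qed

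\end{document}
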